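\documentclass[11pt,reqno]{amsart}

\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\sfn}{\mathsf{n}}
\newcommand{\sfc}{\mathsf{c}}
\DeclareMathOperator{\spt}{spt}

\begin{document}
\title[Statistical-computational gaps for GW distances]{Statistical-computational gaps for Gromov-Wasserstein distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether the known rates for estimating Gromov-Wasserstein (GW) distances can be attained by efficient algorithms. For the quadratic GW cost between distributions on the unit balls of $\R^{d_x}$ and $\R^{d_y}$ with $d_x,d_y\ge4$, the minimax rate from $n$ observations is $n^{-2/\min\{d_x,d_y\}}$, up to logarithmic factors. We prove that, under the strong exponential time hypothesis, attaining this rate takes time $n^{\max\{d_x,d_y\}-o(1)}$, while time $n^{\max\{d_x,d_y\}+2+o(1)}$ suffices. Thus the smaller dimension determines the rate and the larger one determines the price of attaining it. More generally, an estimator running in time $n^\tau$ cannot converge polynomially faster than $n^{-2\tau/(d_xd_y)}$, and this is nearly achieved until the minimax rate is reached. For M\'emoli's original GW distances, of any rational order $p\ge1$, the gap is exponential. Already in $\R^3$, no polynomial-time estimator converges at any polynomial rate unless $\mathsf{NP}\subset\mathsf{BPP}$, and under the exponential time hypothesis only logarithmic rates are possible.
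\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
GW distances \cite{Mem11,Stu23} compare two distributions that need not live in the same space, by searching for a coupling that nearly preserves pairwise distances. For $p,q\in[1,\infty)$ and compactly supported probability measures $\mu$ on $\R^{d_x}$ and $\nu$ on $\R^{d_y}$, put
\[
D_{p,q}(\mu,\nu):=\min_{\pi\in\Pi(\mu,\nu)}\iint\big|\|x-x'\|^q-\|y-y'\|^q\big|^p\,d\pi(x,y)\,d\pi(x',y'),
\]
where $\Pi(\mu,\nu)$ is the set of couplings. The $(p,q)$-GW distance is $D_{p,q}^{1/p}$. The most common choices are the quadratic cost $D:=D_{2,2}$ and M\'emoli's costs $D_{p,1}$.

The sample complexity of these costs is by now well understood. With $n$ observations from each marginal and $d_x\wedge d_y>4$, the empirical estimator of $D$ has error of order $n^{-2/(d_x\wedge d_y)}$ \cite{ZGMS24}. Kato and Wang \cite{KW25} showed that this rate survives under moment conditions and that no estimator improves on it by more than a logarithmic factor. Empirical rates for all $(p,q)$ were recently obtained in \cite{LOW26b}. The message of these results is that GW is statistically no harder than optimal transport (OT) in the smaller of the two dimensions.

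The two problems differ in one basic respect. The empirical OT cost is the value of an assignment problem, computable with $O(n^3)$ operations in every dimension. The empirical GW cost is the value of a nonconvex program. The results above leave open whether \emph{any} estimator with a practical running time has the advertised rate. We show that, under standard hypotheses of complexity theory, the answer is negative, and we quantify what can be achieved.

Our first result concerns the quadratic cost. Let $\beta^\star(\tau)$ be the supremum of all $\beta$ such that some estimator running in time $O(n^\tau)$ has worst-case error $O(n^{-\beta})$. For $d_x,d_y\ge4$ and $\tau\ge1$, we prove
\begin{equation}
\frac{2}{d_x\wedge d_y}\Big(1\wedge\frac{\tau}{(d_x\vee d_y)+2}\Big)\ \le\ \beta^\star(\tau)\ \le\ \frac{2}{d_x\wedge d_y}\Big(1\wedge\frac{\tau}{d_x\vee d_y}\Big),
\label{eq: intro}
\end{equation}
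where the second inequality assumes the strong exponential time hypothesis (SETH). The time needed for the minimax rate is therefore $n^{d_x\vee d_y}$, up to a factor $n^{2+o(1)}$. Within any fixed polynomial budget, the curse of dimensionality is governed by the \emph{product} $d_xd_y$, and the adaptation to the smaller dimension is lost.

Our second result explains (\ref{eq: intro}). The quadratic cost can be written as an optimization over a $d_x\times d_y$ matrix of OT costs \cite{ZGMS24}, and a grid search over this matrix reaches accuracy $\varepsilon$ after $O(\varepsilon^{-d_xd_y/2})$ OT problems. We show that under SETH no algorithm, of whatever kind, runs in time polynomially smaller than $\varepsilon^{-d_xd_y/2}$. Behind this is an unconditional statement: by a suitable choice of the marginals, the objective of the matrix problem can be made to reproduce a small multiple of an arbitrary trigonometric polynomial in all $d_xd_y$ entries.

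Our third result concerns M\'emoli's costs, for which the gap is much wider. For distributions in $\R^3$, the empirical estimator of $D_{2,1}$ converges at the parametric rate \cite{LOW26a}. We prove that no polynomial-time estimator converges at rate $n^{-\beta}$ for any $\beta>0$, unless $\mathsf{NP}\subset\mathsf{BPP}$. Under the exponential time hypothesis (ETH), the best error in polynomial time lies between two powers of $1/\log n$. The same holds for every rational $p\ge1$.

Some complexity hypothesis is unavoidable in such statements. If $\mathsf P=\mathsf{NP}$, then the empirical estimator can be computed to the required accuracy in polynomial time, with an exponent independent of the dimensions.

\subsection{Literature review}
Besides \cite{ZGMS24,KW25,LOW26a,LOW26b}, statistical results for GW include rates for even exponents \cite{Pal26}, minimax rates under separation \cite{KW26}, and limit laws for finitely supported marginals \cite{RMPG26}. The minimax bounds in this literature place no restriction on running time. For OT, running time and statistical error are studied together in \cite{CRLVP20,JP26}. Gaps between statistical and computational limits are familiar from sparse principal component analysis \cite{BR13}, and \cite{NWR22} gives evidence for one in the spiked transport model. Those gaps arise as the dimension grows with the sample size and rest on average-case hypotheses or restricted models of computation. Ours occur in fixed dimension and rest on worst-case hypotheses.

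Practical GW solvers \cite{PCS16,SPC22} are local methods. For entropic GW, \cite{RGK24} proves convergence to a global optimum when the regularization is strong enough, and to a stationary point otherwise. A cutting plane method that solves the quadratic problem globally in low dimension is given in \cite{RKK23}. Our upper bound is not a new algorithmic idea. It combines the representation of \cite{ZGMS24} with the grid scheme of Vavasis \cite{Vav92} for quadratic programs with few negative eigenvalues. The same exponent, half the number of variables, is classical for black-box minimization of functions with bounded second derivatives \cite{NY83}. Black-box bounds do not apply here, since the algorithm sees the marginals.

The difficulty of computing GW is commonly explained by its relation to the quadratic assignment problem. Hardness theorems are known for the Gromov-Hausdorff distance \cite{AFNSW18,Sch17} and for the bi-Lipschitz distortion between point sets in $\R^3$ \cite{PS05}. Closest to our bound for $D$ are the parameterized lower bounds for norm maximization over polytopes and zonotopes \cite{KKW15,FGHS25} and for the earth mover's distance under translations \cite{BSWW24}, where the exponent of the running time grows linearly with the dimension. We are not aware of an earlier lower bound on the running time of GW estimators. We borrow two standard devices: the two matchings of a cycle serve as a binary choice, and a Fourier series is written as a sum of hinge functions, as in \cite{Bar93,Bre93}.

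\subsection{Organization}
Section \ref{sec: prelim} recalls basic facts on GW, fixes the model of computation, and reviews the known rates. Section \ref{sec: main} states the results and Section \ref{sec: proofs} proves them. The appendix quotes two algorithmic facts.

\subsection{Notation}
We write $a\wedge b$ and $a\vee b$ for the minimum and maximum, $a_+=a\vee0$, and $[k]=\{1,\dots,k\}$. The standard basis vectors are $e_1,e_2,\dots$. For matrices, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the Frobenius norm and inner product. We put
\[
\dd:=d_xd_y
\]
and identify $\R^{d_x\times d_y}$ with $\R^\dd$. When $d_x\le d_y$, we regard $\R^{d_x}$ as the span of the first $d_x$ coordinates of $\R^{d_y}$. The $1$-Wasserstein distance is $W_1$, and $|\rho|$ is the total mass of a positive measure $\rho$. Unless stated otherwise, constants hidden in $\lesssim$ and $O(\cdot)$ depend only on $d_x,d_y,p,q$ and on the clause width $k$ where one is present.

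\section{Preliminaries}
\label{sec: prelim}

\subsection{Gromov-Wasserstein distance}
Let $K((x,y),(x',y')):=\big|\|x-x'\|^q-\|y-y'\|^q\big|^p$. For signed measures $\pi,\pi'$ on $\R^{d_x}\times\R^{d_y}$, set
\[
Q(\pi,\pi'):=\iint K\,d\pi\,d\pi',\qquad Q(\pi):=Q(\pi,\pi),\qquad c_\pi:=\int K(\cdot,w)\,d\pi(w).
\]
Then $D_{p,q}(\mu,\nu)$ is the minimum of $Q$ over $\Pi(\mu,\nu)$. The following facts are well known.

\begin{lemma}
\label{lem: basic}
Consider probability measures supported in fixed balls, and allow constants to depend on the radii.
\begin{enumerate}
\item[(i)] We have $\sup|c_\pi-c_{\pi'}|+|Q(\pi)-Q(\pi')|\lesssim W_1(\pi,\pi')$, the supremum being over the product of the balls.
\item[(ii)] For each $\pi\in\Pi(\mu,\nu)$ there is $\pi'\in\Pi(\mu',\nu')$ with $W_1(\pi,\pi')\le W_1(\mu,\mu')+W_1(\nu,\nu')$. Hence $D_{p,q}$ is Lipschitz in each marginal with respect to $W_1$.
\item[(iii)] If $\pi$ minimizes $Q$ over $\Pi(\mu,\nu)$, then it also minimizes $\gamma\mapsto\int c_\pi\,d\gamma$ over $\Pi(\mu,\nu)$.
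\end{enumerate}
\end{lemma}

Part (i) holds because $K$ is Lipschitz on bounded sets, and (ii) follows by gluing couplings. For (iii), differentiate $Q(\pi+t(\gamma-\pi))$ at $t=0$.

For the quadratic cost we use the representation of \cite[Corollary 4.1]{ZGMS24} in the following normalization. Put $M_\pi:=\int xy^\top d\pi$ and, for $B\in\R^{d_x\times d_y}$,
\[
\Lambda_B(x,y):=\|x\|^2\|y\|^2+x^\top By.
\]

\begin{lemma}[Variational representation]
\label{lem: var}
Let $p=q=2$ and let $\mu,\nu$ have mean zero. There is a number $S(\mu,\nu)$, an explicit polynomial in the moments of order at most four, such that for all $\pi\in\Pi(\mu,\nu)$ and all $B$,
\[
Q(\pi)=S(\mu,\nu)-4\Big\{\int\Lambda_B\,d\pi-\frac{\|B\|^2}{8}\Big\}-\frac12\|B-4M_\pi\|^2.
\]
In particular, $Q(\pi)=S(\mu,\nu)-4\max_B\{\int\Lambda_B\,d\pi-\|B\|^2/8\}$, with the maximum at $B=4M_\pi$.
\end{lemma}

Indeed, expanding the square gives $Q(\pi)=S(\mu,\nu)-4\int\|x\|^2\|y\|^2d\pi-8\|M_\pi\|^2$.

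\subsection{Estimators with limited running time}
The dimensions and exponents are fixed throughout. An \emph{estimator} is a randomized algorithm, in the word RAM model, that receives $n$ and has access to the binary digits of independent observations $X_1,\dots,X_n\sim\mu$ and $Y_1,\dots,Y_n\sim\nu$. Running time is measured in the worst case. If $\hat D_n$ is the output, its risk is
\[
\calR_{p,q}(\hat D_n):=\sup_{\mu,\nu}\E\big[|\hat D_n-D_{p,q}(\mu,\nu)|\big],
\]
where $\mu$ and $\nu$ range over all distributions on the closed unit balls. For $\tau\ge1$, let $\beta^\star(\tau)$ be the supremum of those $\beta$ for which some estimator has running time $O(n^\tau)$ and $\calR_{2,2}(\hat D_n)=O(n^{-\beta})$.

We use the two hypotheses of \cite{IP01,IPZ01} in their usual form for bounded-error randomized algorithms. Below, $V$ is the number of Boolean variables.
\begin{itemize}
\item (ETH) There is $\delta_0>0$ such that $3$-SAT cannot be decided in time $O(2^{\delta_0V})$.
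\item (SETH) For each $\delta>0$ there is $k$ such that $k$-SAT cannot be decided in time $O(2^{(1-\delta)V})$.
\end{itemize}

\subsection{Prior results and challenges in fixed dimension}
Set $d_\star:=(d_x\wedge d_y)\vee4$, and let $\hat\mu_n,\hat\nu_n$ be the empirical measures. Theorem 4.2 in \cite{ZGMS24} and Theorem 3.2 in \cite{KW25} imply, for $n\ge2$,
\begin{equation}
(n\log n)^{-2/d_\star}\lesssim\inf_{\hat D_n}\calR_{2,2}(\hat D_n)\le\calR_{2,2}\big(D(\hat\mu_n,\hat\nu_n)\big)\lesssim n^{-2/d_\star}\log n,
\label{eq: known}
\end{equation}
where the infimum is over all measurable functions of the data. For general $(p,q)$, the empirical estimator has risk $O(n^{-r/((d_x\wedge d_y)\vee2r)}\log n)$ with $r=p\wedge2$, by Theorem 1.1 in \cite{LOW26b}.

Hardness of computing the empirical estimator exactly would not settle our question. An estimator only needs accuracy $n^{-\beta}$, and the dimension stays fixed. For the quadratic cost, such accuracy \emph{is} reachable in polynomial time, so what is at stake is the degree of the polynomial. To identify it, a reduction must store about $\frac12\log_2(1/\varepsilon)$ bits in every one of the $d_xd_y$ entries of $B$. It must also test constraints involving arbitrary entries, although a single pair of points $(x,y)$ sees $B$ only through the rank-one form $x^\top By$.

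\section{Main results}
\label{sec: main}

\subsection{Rates under a time budget for the quadratic cost}
Put $\tau_\star:=d_xd_y/d_\star$. This equals $d_x\vee d_y$ when $d_x\wedge d_y\ge4$.

\begin{theorem}[Trade-off between error and running time]
\label{thm: tradeoff}
Let $d_x,d_y\ge3$ and $\tau\ge1$. Then
\[
\beta^\star(\tau)\ge\frac{2}{d_\star}\Big(1\wedge\frac{\tau}{\tau_\star+2}\Big),\qquad\text{and, under SETH,}\qquad\beta^\star(\tau)\le\frac{2}{d_\star}\Big(1\wedge\frac{\tau}{\tau_\star}\Big).
\]
\end{theorem}

For example, when $d_x=d_y=d\ge4$, cubic time yields the rate $n^{-2/d}$ for the squared $2$-Wasserstein distance, up to a logarithm, but at best the exponent $6/d^2$ for GW. The ratio of the two bounds in the theorem is at most $1+2/\tau_\star$, uniformly in $\tau$. We do not know where in $[\tau_\star,\tau_\star+2]$ the exact threshold lies.

\subsection{Approximating the quadratic cost}
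Theorem \ref{thm: tradeoff} is derived from bounds for explicitly given marginals. An \emph{instance} consists of $\varepsilon\in(0,1/2)$ and two distributions on the unit balls with at most $N$ atoms each, whose locations and masses have $O(\log(N/\varepsilon))$ binary digits. The task is to compute $D(\mu,\nu)$ with additive error at most $\varepsilon$.

\begin{theorem}[Grid search is nearly optimal]
\label{thm: approx}
\leavevmode
\begin{enumerate}
\item[(i)] The task can be solved in time $\varepsilon^{-d_xd_y/2}N^2(N/\varepsilon)^{o(1)}$.
\item[(ii)] Assume SETH, and let $d_x,d_y\ge3$ and $0<\kappa<1$. No bounded-error algorithm solves all instances with $N\le\varepsilon^{-1/2-\kappa}$ in time $O(\varepsilon^{-d_xd_y/2+\kappa})$.
\end{enumerate}
\end{theorem}

The main step is the next proposition, which involves no complexity hypothesis.

\begin{proposition}[Universality of the variational problem]
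\label{prop: universal}
Let $d_x,d_y\ge3$. There are constants $c_0\in(0,1)$ and $R_0$, depending only on the dimensions, with the following property. Let $U_1,\dots,U_G\in\R^{d_x\times d_y}$ have norm one. Let $\varphi_1,\dots,\varphi_G:\R\to\R$ be convex, piecewise affine and $c_0G^{-19}$-Lipschitz, with $N_0$ breakpoints in total, all in $[-1,1]$. Then there are distributions $\mu,\nu$ on the balls of radius $R_0$, with $O(G)$ and $O(G+N_0)$ atoms respectively, and a number $C_*$, such that
\[
D(\mu,\nu)=C_*-4\max_{Z\in\R^{d_x\times d_y}}\Big\{\sum_{g=1}^G\varphi_g(\langle U_g,Z\rangle)-\frac{\|Z\|^2}{8}\Big\}.
\]
The atoms, the masses and $C_*$ are given by explicit formulas involving $O(G+N_0)$ arithmetic operations.
\end{proposition}

Two features are essential. The matrices $U_g$ may have any rank, and the bound on the Lipschitz constants does not deteriorate with $N_0$. For each $g$, the proof places the atoms of $\mu$ at the vertices of a closed polygon and those of $\nu$ near the midpoints of its edges. The only freedom left to an optimal coupling is to circulate mass around the polygon, and this moves $M_\pi$ exactly in the direction $U_g$.

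\begin{remark}[Alignments and entropic regularization]
For $p=q=2$, the value $Q(\pi)$ is a polynomial in moments of $\pi$. Hence Theorem \ref{thm: approx}(ii) also applies to the task of listing a coupling with $Q(\pi)\le D(\mu,\nu)+\varepsilon$. Next, adding to $Q(\pi)$ the entropic penalty $\lambda\,\mathrm{KL}(\pi\,\|\,\mu\otimes\nu)$ changes the minimum by at most $\lambda\log N$. So, under SETH, computing the entropic GW cost with error $\lambda$ takes time $\lambda^{-d_xd_y/2+o(1)}$ in the worst case. This limits any extension of the global guarantees of \cite{RGK24} to small regularization.
\end{remark}

\begin{remark}[A weaker hypothesis]
Under ETH alone, the proof with $k=3$ gives $\beta^\star(\tau)\le2\tau/(\delta_0d_xd_y)$ whenever $d_x,d_y\ge3$ and $d_xd_y>1/\delta_0$. Thus SETH is needed only for the leading constant.
\end{remark}

\subsection{An exponential gap for M\'emoli's distances}
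We take $p$ rational so that $p$-th powers can be computed efficiently.

\begin{theorem}[Only logarithmic rates in polynomial time]
\label{thm: memoli}
Let $p\ge1$ be rational and $d_x,d_y\ge3$.
\begin{enumerate}
\item[(i)] If a polynomial-time estimator satisfies $\calR_{p,1}(\hat D_n)=O(n^{-\beta})$ for some $\beta>0$, then $\mathsf{NP}\subset\mathsf{BPP}$.
\item[(ii)] Under ETH, there is $C_p<\infty$, depending only on $p$, such that no polynomial-time estimator satisfies $\calR_{p,1}(\hat D_n)=O((\log n)^{-C_p})$.
\item[(iii)] Some estimator with running time $O(n)$ satisfies $\calR_{p,1}(\hat D_n)=O((\log n)^{-1/(3(d_x\vee d_y))})$.
\end{enumerate}
\end{theorem}

Since $t\mapsto t^p$ is Lipschitz on bounded intervals, the negative statements in Theorems \ref{thm: tradeoff} and \ref{thm: memoli} also hold for estimating the distances $D_{p,q}^{1/p}$ themselves. The proof of Theorem \ref{thm: memoli} again uses polygons carrying circulating mass. Because the kernel $K$ is no longer a polynomial, two polygons can interact locally, where they run close to each other, and this allows an arbitrary graph to be encoded in $\R^3$. We have not tried to optimize the powers of $\log n$. Dimensions one and two, and other exponents $q$, are not covered by our lower bounds.

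\section{Proofs}
\label{sec: proofs}

By symmetry we assume $d:=d_x\le d_y$.

\subsection{Anchored marginals}
In both constructions, almost all the mass of both marginals lies near a fixed rigid distribution, which we call the anchor. Let $\alpha$ be a finitely supported distribution on $\R^d$ whose atoms have pairwise distinct masses. Let $\pi_\alpha$ be the diagonal coupling of $\alpha$ with itself, and write $c_\alpha:=c_{\pi_\alpha}$.

\begin{lemma}
\label{lem: anchor}
For each $R>0$ there is $C_\alpha$, depending only on $\alpha,R,p,q$, with the following property. Let $\mu,\nu$ be finitely supported in the balls of radius $R$, and let $\mu$ have $P$ atoms. Let $\calA\subset\spt\mu\times\spt\nu$ carry at least one coupling of $\mu$ and $\nu$. Suppose that, for some $\delta>0$ and some function $f$ on $\spt\nu$,
\begin{enumerate}
\item[(a)] $W_1(\mu,\alpha)+W_1(\nu,\alpha)\le\delta$;
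\item[(b)] $|c_\alpha(x,y)-f(y)|\le\delta$ for $(x,y)\in\calA$;
\item[(c)] $c_\alpha(x,y)-f(y)\ge C_\alpha P\delta$ for all other $(x,y)\in\spt\mu\times\spt\nu$.
\end{enumerate}
Then every minimizer of $Q$ over $\Pi(\mu,\nu)$ is concentrated on $\calA$.
\end{lemma}

We call the pairs in $\calA$, and the couplings concentrated on $\calA$, \emph{admissible}.

\begin{proof}
In this proof, constants depend on $\alpha,R,p,q$. We first show that
\begin{equation}
\gamma(\{x\ne y\})\lesssim Q(\gamma)\qquad\text{for all }\gamma\in\Pi(\alpha,\alpha).
\label{eq: rigid}
\end{equation}
If $Q(\gamma)=0$, then no two pairs in the support of $\gamma$ share exactly one coordinate. So $\gamma$ is induced by a mass-preserving permutation of the atoms, which must be the identity. Let $\alpha_0$ be the smallest mass of an atom. By compactness, (\ref{eq: rigid}) holds on the set where $\gamma(\{x\ne y\})\ge\alpha_0/2$. Outside this set, each diagonal pair $(z,z)$ has mass at least $\alpha_0/2$, and (\ref{eq: rigid}) follows from $K((z,z'),(z,z))=\|z-z'\|^{pq}$.

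Let $\pi$ be a minimizer. By (a) and Lemma \ref{lem: basic}, $Q(\pi)\lesssim\delta$, and there is $\gamma\in\Pi(\alpha,\alpha)$ with $W_1(\pi,\gamma)\le\delta$. Hence $Q(\gamma)\lesssim\delta$, and (\ref{eq: rigid}) gives $W_1(\pi,\pi_\alpha)\lesssim\delta$. Therefore $|c_\pi-c_\alpha|\le C\delta$ for a constant $C$.

Suppose that $\pi$ charges a pair outside $\calA$, and let $\pi^\circ$ be an admissible coupling. Draw an arc $x\to y$ where $\pi>\pi^\circ$ and an arc $y\to x$ where $\pi<\pi^\circ$. Since $\pi-\pi^\circ$ has zero marginals, its absolute value is a circulation on this graph. So the offending pair lies on a simple directed cycle. The cycle has at most $P$ arcs of each type, and those of the second type are admissible. Move a small mass $t>0$ from the pairs of the first type to those of the second. The marginals do not change, so $f$ contributes nothing to the change in $\int c_\pi\,d\pi$, with the function $c_\pi$ held fixed. By (b) and (c), this change is at most $t\{2P(C+1)\delta-C_\alpha P\delta\}$. For $C_\alpha=2C+3$, this contradicts Lemma \ref{lem: basic}(iii).
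\end{proof}

\subsection{Proof of Proposition \ref{prop: universal}}
We need a closed polygon whose projections on all coordinate planes have zero signed area. Consider the curve
\[
\zeta(t):=\big(\cos t,\ \sin3t,\ \sin5t,\ \dots,\ \sin(2d-1)t\big)\in\R^d.
\]
For an even integer $L$ and $i\in\Z/L\Z$, put $\vartheta:=\pi/L$, $t_i:=2i\vartheta$ and
\[
a_i:=\zeta(t_i-\vartheta),\qquad v_i:=a_{i+1}-a_i,\qquad b_i:=(a_i+a_{i+1})/2.
\]
Explicitly,
\begin{equation}
\begin{split}
v_i&=2\big(-\sin\vartheta\,\sin t_i,\ \sin3\vartheta\,\cos3t_i,\ \sin5\vartheta\,\cos5t_i,\ \dots\big),\\
b_i&=\big(\cos\vartheta\,\cos t_i,\ \cos3\vartheta\,\sin3t_i,\ \cos5\vartheta\,\sin5t_i,\ \dots\big).
\end{split}
\label{eq: explicit}
\end{equation}
In particular, $v_{i+L/2}=-v_i$ and $b_{i+L/2}=-b_i$. Also $b_0=\sfc\,e_1$ with $\sfc:=\cos\vartheta$, and $v_0^\top e_1=0<v_0^\top e_2$.

\begin{lemma}
\label{lem: polygon}
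For $d\ge3$ and all sufficiently large even $L$, the following hold.
\begin{enumerate}
\item[(i)] $\|a_j-b_i\|>\|v_i\|/2$ whenever $j\notin\{i,i+1\}$.
\item[(ii)] $\sum_iv_ib_i^\top=0$.
\item[(iii)] $\sum_iv_i^\top(b_i+o)\,\|b_i+o\|^2=0$ for every $o\in\R^d$.
\item[(iv)] There are $w_i\in\R^d$ with $w_0=w_{L/2}=0$ and $\sum_iv_iw_i^\top=I_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\zeta(t)=\zeta(t')$ with $t'\not\equiv t$ modulo $2\pi$, then $t'\equiv-t$ and $\sin3t=\sin5t=0$. This forces $t\in\pi\Z$ and $t'\equiv t$, a contradiction. Moreover, $\zeta'$ never vanishes. Hence there is $u_0>0$ such that $\|\zeta(t+u)-\zeta(t)\|$ is at least $\frac23\|\zeta'(t)\||u|$ for $|u|\le u_0$, and is bounded away from zero for $u_0\le|u|\le\pi$. The parameter of $a_j$ is at distance at least $3\vartheta$ from $t_i$. So $\|a_j-\zeta(t_i)\|\ge2\vartheta\|\zeta'(t_i)\|$ for large $L$. On the other hand, $b_i=\zeta(t_i)+O(\vartheta^2)$ and $\|v_i\|/2=\vartheta\|\zeta'(t_i)\|+O(\vartheta^2)$.

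(ii) For $L>4d$, this follows from (\ref{eq: explicit}) and the discrete orthogonality of sines and cosines.

(iii) Put $s_i=\|a_i+o\|^2$. Then $2v_i^\top(b_i+o)=s_{i+1}-s_i$ and $\|b_i+o\|^2=(s_i+s_{i+1})/2-\|v_i\|^2/4$. After telescoping, it remains to see that $\sum_i\|v_i\|^2v_i^\top o$ and $\sum_i\|v_i\|^2v_i^\top b_i$ vanish. The terms of the first sum change sign under $i\mapsto i+L/2$, and those of the second under $i\mapsto-i$.

(iv) For $w\ne0$, the numbers $w^\top v_i$ are values of a nonzero trigonometric polynomial of degree at most $2d-1$. It has at most $4d-2$ zeros in a period. So for $L>4d$ the vectors $v_i$ with $i\notin\{0,L/2\}$ span $\R^d$.
\end{proof}

Fix such an $L$. As the anchor, take a distribution $\alpha$ on $d+1$ points of $\R^d$ with distinct masses, mean zero and identity covariance. It is obtained by standardizing a distribution on the vertices of a simplex, so the origin is not an atom. We may take all its data algebraic. With $J:=(I_d\ \ 0)\in\R^{d\times d_y}$, we have
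\begin{equation}
c_\alpha(x,y)=(\|x\|^2-\|y\|^2)^2+4\|x-Jy\|^2.
\label{eq: calpha}
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop: universal}]
Let $s:=c_1G^{-2}$, where $c_1>0$ is a small constant depending only on the dimensions, and let $c_0:=c_1^9/(2L)$. The implied constants below do not depend on $c_1$.

\medskip
\textbf{Step 1} (the polygons). For $g\in[G]$, put $o_g:=4\sqrt d\,g\,e_2$ and
\[
x_{g,i}:=s(a_i+o_g),\qquad y_{g,i}(t):=s(b_i+o_g)+s^5U_g^\top w_i-t\,e_1\mathbf 1\{i\in\{0,L/2\}\}.
\]
By Lemma \ref{lem: polygon}(ii) and (iv), and since $\sum_iv_i=0$ and $v_0+v_{L/2}=0$,
\begin{equation}
\sum_i(x_{g,i+1}-x_{g,i})\,y_{g,i}(t)^\top=s^6U_g\qquad\text{for every }t.
\label{eq: linear}
\end{equation}
Let $r_{g,i}:=\|x_{g,i+1}\|^2-\|x_{g,i}\|^2=2s^2v_i^\top(b_i+o_g)$. Then $|r_{g,i}|\lesssim s^2G$ and $r_{g,0}=-r_{g,L/2}\gtrsim s^2$. The first coordinates of $y_{g,0}(t)$ and $y_{g,L/2}(t)$ are $\sfc s-t$ and $-\sfc s-t$, and their other coordinates do not depend on $t$. Therefore
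\begin{equation}
\sum_ir_{g,i}\|y_{g,i}(t)\|^2=h_g-4\sfc s\,r_{g,0}\,t,
\label{eq: quartic}
\end{equation}
where $h_g$ is the value at $t=0$. By Lemma \ref{lem: polygon}(iii), $h_g$ would vanish without the terms $s^5U_g^\top w_i$. Thus $|h_g|\lesssim s^2G\cdot sG\cdot s^5\le s^6$. For $u\in[-1,1]$, define $t_g(u)$ by
\[
4\sfc s\,r_{g,0}\,t_g(u)=h_g+s^6\big(4\langle J,U_g\rangle+u\big),
\]
and write $y_{g,i,u}:=y_{g,i}(t_g(u))$. The function $t_g$ is increasing and $|t_g(u)|\lesssim s^3$. Hence
\begin{equation}
\|y_{g,i,u}-s(b_i+o_g)\|\lesssim s^3.
\label{eq: close}
\end{equation}

For $B=4J+Z$, let
\[
\Delta_{g,i}(u):=\Lambda_B(x_{g,i+1},y_{g,i,u})-\Lambda_B(x_{g,i},y_{g,i,u}).
\]
By (\ref{eq: linear}) and (\ref{eq: quartic}),
\begin{equation}
\sum_i\Delta_{g,i}(u)=s^6\big(\langle U_g,Z\rangle-u\big).
\label{eq: gain}
\end{equation}
We claim that each $\Delta_{g,i}$ is nonincreasing in $u$ when $\|Z\|\lesssim s^3$. It is constant unless $i\in\{0,L/2\}$. In these two cases, since $v_0^\top Je_1=0$, its derivative with respect to $t=t_g(u)$ is
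\[
-2r_{g,0}(\sfc s\mp t)\mp s\,v_0^\top Ze_1.
\]
The first term is negative and at least of order $s^3$ in size, while the second is $O(s^4)$. The claim follows for small $c_1$.

\medskip
\textbf{Step 2} (the marginals). Write
\[
\varphi_g(z)=\varphi_g^0+\ell_gz+\int(z-u)_+\,d\rho_g(u),
\]
where $\rho_g$ is a positive measure on the breakpoints, $|\rho_g|\le2c_0G^{-19}$ and $|\ell_g|\le c_0G^{-19}$. Define
\[
\pi':=s^{-6}\sum_{g,i}\int\delta_{(x_{g,i},\,y_{g,i,u})}\,d\rho_g(u).
\]
Its total mass $\theta$ is at most $2Lc_0G^{-18}s^{-6}=s^3$. Let $W\sim\alpha$, and set
\[
\pi^\circ:=(1-\theta)\,\mathrm{Law}\big(W+\bar x,\ (J+E)^\top W+\bar y\big)+\pi',
\]
where $\bar x:=-(1-\theta)^{-1}\int x\,d\pi'$ and $\bar y:=-(1-\theta)^{-1}\int y\,d\pi'$. We have
\[
M_{\pi^\circ}=(1-\theta)(J+E+\bar x\bar y^\top)+\int xy^\top d\pi',
\]
and we choose the matrix $E$ so that
\begin{equation}
M_{\pi^\circ}=J+\sum_g\ell_gU_g.
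\label{eq: M}
\end{equation}
Then $\|\bar x\|+\|\bar y\|+\|E\|\lesssim s^3$. Let $\mu$ and $\nu$ be the marginals of $\pi^\circ$. They are centered, lie in balls of a fixed radius $R_0$, and have the stated numbers of atoms.

\medskip
\textbf{Step 3} (optimal couplings are admissible). Let $\calA$ consist of the $d+1$ anchor pairs charged by $\pi^\circ$ and the pairs of atoms of the form $(x_{g,i},y_{g,i,u})$ or $(x_{g,i+1},y_{g,i,u})$. Put $f(y_{g,i,u}):=s^2\|v_i\|^2$, and let $f:=0$ on the anchor atoms. The points $y_{g,i,u}$ with different $(g,i)$ are distinct by Lemma \ref{lem: polygon}(i) and (\ref{eq: close}), so $f$ is well defined.

On admissible polygon pairs, the first term of (\ref{eq: calpha}) is $O(s^4G^2)=O(s^3)$. The second is $s^2\|v_i\|^2+O(s^3)$ by (\ref{eq: close}). On the anchor pairs in $\calA$, we have $c_\alpha=O(s^3)$. So conditions (a) and (b) of Lemma \ref{lem: anchor} hold with $\delta\lesssim s^3$.

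For every other pair of atoms, $c_\alpha-f\gtrsim s^2$. Within one polygon this follows from Lemma \ref{lem: polygon}(i). Between two polygons it follows from $\|o_g-o_{g'}\|\ge4\sqrt d$ and $\|\zeta\|\le\sqrt d$. For pairs involving an anchor atom, $c_\alpha$ is bounded below by a positive constant, because all polygons lie within $O(sG)$ of the origin. Since $P\delta\lesssim Gs^3\le c_1s^2$, condition (c) holds for small $c_1$. Thus $D(\mu,\nu)$ is the minimum of $Q$ over admissible couplings.

\medskip
\textbf{Step 4} (the value). An admissible coupling satisfies $\|M_\pi-J\|\lesssim s^3$. So in Lemma \ref{lem: var} we may restrict to $B=4J+Z$ with $\|Z\|\le Cs^3$, for a constant $C\ge4$. Fix such a $B$.

Every admissible coupling arises from $\pi^\circ$ as follows. For each $(g,i)$, one chooses a measure $0\le\rho_{g,i}\le\rho_g$ and reassigns the mass $s^{-6}\rho_{g,i}(du)$ of $y_{g,i,u}$ from $x_{g,i}$ to $x_{g,i+1}$. The marginal constraint at the points $x_{g,i}$ says exactly that $|\rho_{g,i}|$ does not depend on $i$. The integral of $\Lambda_B$ increases by
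\[
s^{-6}\sum_{g,i}\int\Delta_{g,i}\,d\rho_{g,i}.
\]
All the functions $\Delta_{g,i}$ are nonincreasing. Hence, for a given common mass, it is optimal to let every $\rho_{g,i}$ be the leftmost part of $\rho_g$ with that mass. Optimizing over the mass and using (\ref{eq: gain}), the largest possible increase is $\sum_g\int(\langle U_g,Z\rangle-u)_+\,d\rho_g(u)$.

Now use (\ref{eq: M}) and $\|B\|^2/8=2d+\langle J,Z\rangle+\|Z\|^2/8$. We obtain
\[
\max_{\pi\text{ admissible}}\int\Lambda_B\,d\pi-\frac{\|B\|^2}8=C'+\sum_g\varphi_g(\langle U_g,Z\rangle)-\frac{\|Z\|^2}8,
\]
where $C':=\int\Lambda_{4J}\,d\pi^\circ-2d-\sum_g\varphi^0_g$. The sum on the right is $s^3$-Lipschitz in $Z$. So the maximum of the right side over all $Z$ is attained in $\{\|Z\|\le4s^3\}$, and the restriction on $Z$ can be dropped. Lemma \ref{lem: var} gives the result with $C_*:=S(\mu,\nu)-4C'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: approx}}
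We first turn a Boolean formula into a trigonometric polynomial with few terms and with frequencies that are as low as possible.

\begin{lemma}
\label{lem: trig}
Fix $k$. Consider a CNF formula with $V$ variables and $m$ distinct clauses of width at most $k$, and put $\eta:=2^{-k-2}/m$. There is a function $\Phi=\sum_{j=1}^H\Phi_j$ on $\R^\dd$ with the following properties.
\begin{enumerate}
\item[(i)] Each $\Phi_j(z)$ equals $\mathsf a_j\cos(2\pi\langle\omega_j,z\rangle)$ or $\mathsf a_j\sin(2\pi\langle\omega_j,z\rangle)$, with $|\mathsf a_j|\le1$ and $\omega_j\in\Z^\dd$.
\item[(ii)] $H\le2^{O(\sqrt V)}$, and $\|\omega_j\|\le\Omega$ for a number $1\le\Omega\le2^{V/\dd+O(\sqrt V)}$.
\item[(iii)] $\max\Phi\ge-\eta$ if the formula is satisfiable, and $\max\Phi\le-2\eta$ otherwise.
\end{enumerate}
The frequencies, and the coefficients to $O(V)$ digits, can be computed in time $2^{O(\sqrt V)}$.
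\end{lemma}

\begin{proof}
Let $\ell:=\lceil\sqrt V\rceil$, $T:=\lceil V/(\dd\ell)\rceil$, $b:=2^{\ell+2}$ and $F:=2^{k+1}mb$. Label the variables by distinct triples $(i,t,r)$ with $i\in[\dd]$, $0\le t<T$ and $r\in[\ell]$. Divide $\R/\Z$ into the arcs $[a2^{-\ell},(a+1)2^{-\ell})$, $0\le a<2^\ell$. Let $I_r$ be the union of the arcs for which the $r$-th bit of $a$ is one.

Let $\chi_r$ be the Fej\'er mean of order $F$ of the indicator of $I_r$. It is a trigonometric polynomial of degree less than $F$ with values in $[0,1]$. The Fej\'er kernel is at most $1/(4Fu^2)$ for $|u|\le1/2$. Hence $\chi_r$ differs from the indicator by at most $b/F$ at all points at distance at least $1/b$ from the endpoints of the arcs.

Associate with the variable $(i,t,r)$ the function $\chi_r(b^tz_i)$. For each clause, form the product that has a factor $1-\chi_r(b^tz_i)$ for each positive literal and a factor $\chi_r(b^tz_i)$ for each negated one. Let $\Psi$ be the sum of these $m$ products, and put $\Phi:=-\Psi/(2m)$. Then $|\Phi|\le1/2$, which gives (i). There are $O(m(2F)^k)$ terms, with frequencies of norm at most $kFb^{T-1}$. Since $m\lesssim V^k$, this gives (ii). Multiplying out the products gives the bound on the running time.

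Suppose that the formula has a satisfying assignment. Let $a_{i,t}$ be the integer whose bits are the values of the variables $(i,t,\cdot)$, with unused bits set to zero. Put $z_i:=\sum_t(4a_{i,t}+1)b^{-t-1}$. Modulo one, $b^tz_i$ lies in $[(4a_{i,t}+1)/b,(4a_{i,t}+2)/b]$. So it lies in the arc numbered $a_{i,t}$, at distance at least $1/b$ from its endpoints. Each product then has a factor at most $b/F$, and $\Psi(z)\le mb/F=2^{-k-1}$.

Suppose that the formula is unsatisfiable, and let $z$ be arbitrary. Declare the variable $(i,t,r)$ true if $\chi_r(b^tz_i)\ge1/2$ and false otherwise. Some clause is violated, and all its factors are at least $1/2$. Hence $\Psi(z)\ge2^{-k}$. This proves (iii).
\end{proof}

\begin{lemma}
\label{lem: reduction}
Fix $k$ and $d_x,d_y\ge3$. From a formula as in Lemma \ref{lem: trig} one can compute, in time $2^{V/\dd+O(\sqrt V)}$, an instance $(\varepsilon,\mu,\nu)$ and a number $\mathsf t$, such that
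\[
\varepsilon=2^{-2V/\dd-\Theta(\sqrt V)},\qquad N\le2^{V/\dd+O(\sqrt V)},
\]
and $D(\mu,\nu)\le\mathsf t-2\varepsilon$ if the formula is satisfiable, while $D(\mu,\nu)\ge\mathsf t+2\varepsilon$ otherwise.
\end{lemma}

\begin{proof}
Let $\varepsilon_0:=(8\pi^2H\Omega^2)^{-1}$. For $j\in[H]$, let $U_j$ be a unit vector with $\omega_j=\|\omega_j\|U_j$, and define $\psi_j:\R\to\R$ by
\[
\psi_j(\langle U_j,z\rangle)=\varepsilon_0\big\{\Phi_j(z)+2\pi^2\langle\omega_j,z\rangle^2\big\}.
\]
The quadratic form $\|z\|^2-2\pi^2\varepsilon_0\sum_j\langle\omega_j,z\rangle^2$ has its eigenvalues in $[3/4,1]$. By Cholesky factorization, it is a sum of $\dd$ terms $\lambda\langle U,z\rangle^2$ with $\|U\|=1$ and $\lambda\in[3/4,1]$. Altogether we have $G:=H+\dd$ unit vectors $U_g$ and functions $\psi_g$, with $0\le\psi_g''\le2$ and $|\psi_g'(0)|\le1$, such that
\[
\sum_{g=1}^G\psi_g(\langle U_g,z\rangle)-\|z\|^2=\varepsilon_0\Phi(z)\qquad\text{for all }z\in\R^\dd.
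\]

Let $h:=\lceil(4G/(\eta\varepsilon_0))^{1/2}\rceil^{-1}$. Let $\tilde\psi_g$ interpolate $\psi_g$ linearly between the points of $h\Z\cap[-\dd,\dd]$, and extend it by continuing the first and last pieces. It is convex and $(2\dd+1)$-Lipschitz. By convexity of $\psi_g$, we have $\tilde\psi_g\ge\psi_g$ on $[-\dd,\dd]$ and $\tilde\psi_g\le\psi_g+h^2$ on all of $\R$. The periodic function $\Phi$ attains its maximum in $[0,1]^\dd$, where $|\langle U_g,z\rangle|\le\dd$. Therefore
\[
\mathcal M:=\max_z\Big\{\sum_g\tilde\psi_g(\langle U_g,z\rangle)-\|z\|^2\Big\}\quad\text{satisfies}\quad0\le\mathcal M-\varepsilon_0\max\Phi\le Gh^2\le\frac{\eta\varepsilon_0}4.
\]

Put $r:=c_0G^{-19}/\dd$ and $\varphi_g(u):=\frac{r^2}8\tilde\psi_g(u/r)$. These functions satisfy the assumptions of Proposition \ref{prop: universal}, with $N_0\lesssim G/h\le2^{V/\dd+O(\sqrt V)}$. Substituting $Z=rz$, we obtain marginals with
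\[
D(\mu,\nu)=C_*-\frac{r^2}{2}\mathcal M.
\]
By Lemma \ref{lem: trig}(iii), this is at most $C_*+\frac12r^2\eta\varepsilon_0$ in the satisfiable case and at least $C_*+\frac78r^2\eta\varepsilon_0$ in the other. The gap is at least $2^{-2V/\dd-O(\sqrt V)}$. Dividing all atoms by $R_0$ places them in the unit balls and divides $D$ by $R_0^4$. Let $\mathsf t$ be the midpoint of the rescaled gap, and take $\varepsilon=2^{-\lceil2V/\dd+C\sqrt V\rceil}$ with $C$ large enough.

It remains to discuss precision. The construction uses sines, cosines, sums and products, as well as divisions by, and square roots of, quantities bounded below by $2^{-O(V)}$. So $O(V)$ digits of working precision suffice. Finally, round the atoms toward the origin, and round the masses so that they still sum to one, keeping $\log_2(N/\varepsilon)+O(1)$ digits. By Lemma \ref{lem: basic}(ii), this changes $D$ by at most $\varepsilon$, which the gap absorbs.
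\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: approx}]
(i) Center the marginals, which does not change $D$. Then $\|M_\pi\|\le1$ for every coupling. Take a grid of $O(\varepsilon^{-\dd/2})$ matrices that contains a point within $\sqrt\varepsilon$ of each $B$ with $\|B\|\le4$. Output
\[
S(\mu,\nu)-4\max_{B\text{ in the grid}}\Big\{\max_{\pi\in\Pi(\mu,\nu)}\int\Lambda_B\,d\pi-\frac{\|B\|^2}8\Big\}.
\]
By Lemma \ref{lem: var}, this is at least $D(\mu,\nu)$. Taking an optimal $\pi$ and the grid point nearest to $4M_\pi$, we see that it is at most $D(\mu,\nu)+\varepsilon/2$. After rounding $\Lambda_B$ to $O(\log(1/\varepsilon))$ digits, each inner maximum is computed by Lemma \ref{lem: flow}.

(ii) Suppose that such an algorithm exists. For each $k$ and all large $V$, the instance of Lemma \ref{lem: reduction} satisfies $N\le\varepsilon^{-1/2-\kappa}$. Comparing the output with $\mathsf t$ decides $k$-SAT in time
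\[
2^{V/\dd+o(V)}+2^{(1-2\kappa/\dd)V+o(V)}.
\]
Both leading coefficients in the exponents are smaller than one and independent of $k$. This contradicts SETH.
\end{proof}

\subsection{Proof of Theorem \ref{thm: tradeoff}}
For the first inequality, let $0<a<1\wedge\tau/(\tau_\star+2)$ and keep only $N=\lceil n^a\rceil$ observations from each sample. Round their empirical measures and apply Theorem \ref{thm: approx}(i) with $\varepsilon=N^{-2/d_\star}$. The running time is $N^{\tau_\star+2+o(1)}=O(n^\tau)$. By (\ref{eq: known}) and Lemma \ref{lem: basic}(ii), the risk is $O(N^{-2/d_\star}\log N)$. Hence $\beta^\star(\tau)\ge2a/d_\star$, and we let $a$ increase to its limit.

For the second inequality, (\ref{eq: known}) gives $\beta^\star(\tau)\le2/d_\star$. It remains to exclude an estimator with running time $O(n^\tau)$ and risk at most $Cn^{-\beta}$, where $\beta>2\tau/\dd$. Given a formula, construct $\varepsilon,\mu,\nu,\mathsf t$ by Lemma \ref{lem: reduction}, and put $n:=\lceil(3C/\varepsilon)^{1/\beta}\rceil$. Since the masses are dyadic, one can sample exactly from $\mu$ and $\nu$ by binary search, at a cost polynomial in $V$ per observation. Run the estimator on $n$ observations from each. By Markov's inequality, its error is at most $\varepsilon$ with probability at least $2/3$, and in that case it decides satisfiability. The total time is
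\[
2^{V/\dd+o(V)}+2^{2\tau V/(\beta\dd)+o(V)},
\]
which contradicts SETH as before. \qed

\subsection{Proof of Theorem \ref{thm: memoli}}
In this subsection $q=1$. It suffices to prove the lower bounds for $d_x=d_y=3$. We reduce from the maximum cut problem.

Consider a graph with vertex set $[G]$ and with edges numbered by $j\in[H]$. Put $\sfn:=G+H$, which we may assume large, and let
\[
\rho:=\sfn^8,\qquad R:=\sfn^{11}.
\]
Let $\square_j$ be the boundary of the square $[jR,jR+\rho]\times[0,\rho]$, viewed as a clockwise path in $\Z^2$. For $A\subset[H]$, let $\gamma_A$ be the lattice path from $(0,0)$ to $((H+1)R,0)$ that follows the first axis, except that for each $j\in A$ it replaces the bottom side of $\square_j$ by the other three sides.

If the $j$-th edge of the graph joins $g<h$, put $j$ into the sets $A_g^+$ and $A_h^-$. Let $\Gamma_g$ be the closed path in $\Z^3$ that follows $\gamma_{A_g^+}$ at height $2g$, steps up, follows $\gamma_{A_g^-}$ backwards at height $2g+1$, and steps down. The loops $\Gamma_1,\dots,\Gamma_G$ are self-avoiding and pairwise disjoint. Their total number $P$ of lattice edges satisfies $R\le P\lesssim\sfn^{13}$.

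For an oriented lattice edge $\mathsf e$, let $\mathsf e^-,\mathsf e^+,\bar{\mathsf e}$ and $v_{\mathsf e}$ be its tail, head, midpoint and unit direction. For two edges, with $r:=\bar{\mathsf e}-\bar{\mathsf f}$, define
\[
I(\mathsf e,\mathsf f):=\frac14\sum_{a,b\in\{\pm1\}}ab\,\Big|\,\big\|r+\tfrac12(av_{\mathsf e}-bv_{\mathsf f})\big\|-\|r\|\,\Big|^p.
\]
This is bounded by one and changes sign when either edge is reversed. We extend $I$ bilinearly to paths.

\begin{lemma}
\label{lem: loops}
The number $I_0:=-I(\square_1,\square_1)$ satisfies $I_0\ge\rho^2/2$ for large $\sfn$. Uniformly in $\sigma\in[-1,1]^G$,
\[
\sum_{g,h=1}^G\sigma_g\sigma_hI(\Gamma_g,\Gamma_h)=-I_0\sum_{\text{edges }\{g,h\}}(\sigma_g-\sigma_h)^2+O(\sfn^{15}\log\sfn).
\]
\end{lemma}

\begin{proof}
For $r\ne0$, put $\hat r=r/\|r\|$. Since $\|r+w\|-\|r\|=\hat r^\top w+O(1/\|r\|)$ for $\|w\|\le1$, we have
\begin{equation}
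I(\mathsf e,\mathsf f)=2^{-p-1}\Big(|\hat r^\top(v_{\mathsf e}-v_{\mathsf f})|^p-|\hat r^\top(v_{\mathsf e}+v_{\mathsf f})|^p\Big)+O(1/\|r\|).
\label{eq: far}
\end{equation}
The main term is Lipschitz in $\hat r$. Together with $|I|\le1$, this shows that replacing $r$ by $r+w$, for any $w$, changes $I(\mathsf e,\mathsf f)$ by
\begin{equation}
O\Big(\frac{1+\|w\|}{1+\|r\|}\Big).
\label{eq: shift}
\end{equation}

Consider two distinct edges of one square. If they lie on the same side, the main term of (\ref{eq: far}) equals $-1/2$. If they lie on adjacent sides, then $\hat r^\top v_{\mathsf e}$ and $\hat r^\top v_{\mathsf f}$ have the same sign, and the main term is nonpositive. If they lie on opposite sides, it equals $\frac12|\hat r^\top v_{\mathsf e}|^p\le2^{-3/2}$. Summing gives $I(\square_1,\square_1)\le-(2-\sqrt2)\rho^2+O(\rho\log\rho)$, which proves the first claim.

For the second claim, discard the $2G$ vertical edges. This costs $O(GP)=O(\sfn^{14})$. Next, project all other edges to height zero. The projections lie on $O(\sfn)$ straight segments, counted with multiplicity, and each edge moves by $O(\sfn)$. By (\ref{eq: shift}), the total cost is $O(P\cdot\sfn\cdot\sfn\log P)=O(\sfn^{15}\log\sfn)$.

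After projection, opposite edges cancel and $\Gamma_g$ becomes $\sum_{j\in A_g^+}\square_j-\sum_{j\in A_g^-}\square_j$. So the quadratic form becomes $\sum_{j,j'}u_ju_{j'}I(\square_j,\square_{j'})$, where $u_j=\sigma_g-\sigma_h$ if the $j$-th edge of the graph joins $g<h$. For $j\ne j'$, pair each edge of $\square_j$ with the facing edge on the opposite side, which has the opposite direction. Then (\ref{eq: shift}) gives $|I(\square_j,\square_{j'})|\lesssim\rho^3/R$. These terms contribute $O(\sfn^2\rho^3/R)=O(\sfn^{15})$ in total.
\end{proof}

\begin{lemma}
\label{lem: maxcut}
There is a constant $C$, depending only on $p$, such that the following holds. From the graph one can compute, in polynomial time, finitely supported distributions $\mu,\nu$ on the unit ball of $\R^3$, with dyadic atoms and masses, for which the size of the maximum cut can be recovered in polynomial time from any approximation of $D_{p,1}(\mu,\nu)$ with error at most $\sfn^{-C}$.
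\end{lemma}

\begin{proof}
\textbf{Step 1} (the marginals). Let $\alpha:=\sum_{a=1}^3\alpha_a\delta_{e_a}$ with $(\alpha_1,\alpha_2,\alpha_3)=(1/6,1/3,1/2)$. Put $s:=P^{-5}$, $m:=s^{p+1}$ and $\theta:=mP$. In each loop $\Gamma_g$, select one lattice edge $\mathsf e_g$, and set $y_{\mathsf e_g}:=s(\bar{\mathsf e}_g+t_gv_{\mathsf e_g})$. The numbers $t_g=O(P^{-3})$ will be chosen in Step 3. For all other edges of the loops, set $y_{\mathsf e}:=s\bar{\mathsf e}$. Define
\[
\mu:=(1-\theta)\alpha+m\sum_{\mathsf e}\delta_{s\mathsf e^+},\qquad\nu:=(1-\theta)\alpha+m\sum_{\mathsf e}\delta_{y_{\mathsf e}}.
\]
The atoms coming from the loops lie within $O(P^{-4})$ of the origin. For $x,y$ in that region, we have $\|x-e_a\|-\|y-e_a\|=y_a-x_a+O(P^{-4}\|x-y\|)$, and hence
\begin{equation}
c_\alpha(x,y)=\big(1+O(P^{-4})\big)\sum_{a=1}^3\alpha_a|x_a-y_a|^p.
\label{eq: lp}
\end{equation}

\medskip
\textbf{Step 2} (optimal couplings are admissible). Let $\calA$ consist of the pairs $(e_a,e_a)$ and $(s\mathsf e^\pm,y_{\mathsf e})$. Put $f(e_a):=0$, and $f(y_{\mathsf e}):=\alpha_a(s/2)^p$ if $\mathsf e$ is parallel to $e_a$. By (\ref{eq: lp}), conditions (a) and (b) of Lemma \ref{lem: anchor} hold with $\delta\lesssim s^pP^{-3}$. A lattice point other than $\mathsf e^\pm$ either lies on the line through $\mathsf e$, at distance at least $3/2$ from $\bar{\mathsf e}$, or differs from $\bar{\mathsf e}$ by at least $1/2$ along that line and by at least one in another coordinate. So $c_\alpha-f\gtrsim s^p$ on inadmissible pairs of loop atoms. On inadmissible pairs involving an anchor atom, $c_\alpha$ is bounded below by a positive constant. Thus condition (c) holds for large $\sfn$.

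Conservation of mass along each loop shows that the admissible couplings are exactly
\[
\pi_\sigma:=(1-\theta)\pi_\alpha+m\pi'+m\sum_g\sigma_g\xi_g,\qquad\sigma\in[-1,1]^G,
\]
where
\[
\pi':=\frac12\sum_{\mathsf e}\big(\delta_{(s\mathsf e^+,y_{\mathsf e})}+\delta_{(s\mathsf e^-,y_{\mathsf e})}\big),\qquad\xi_g:=\frac12\sum_{\mathsf e\in\Gamma_g}\big(\delta_{(s\mathsf e^+,y_{\mathsf e})}-\delta_{(s\mathsf e^-,y_{\mathsf e})}\big).
\]
Writing $\pi_0$ for the coupling with $\sigma=0$, we have
\begin{equation}
Q(\pi_\sigma)=Q(\pi_0)+2m\sum_g\sigma_g\Big\{(1-\theta)\int c_\alpha\,d\xi_g+mQ(\pi',\xi_g)\Big\}+m^2\sum_{g,h}\sigma_g\sigma_hQ(\xi_g,\xi_h).
\label{eq: expansion}
\end{equation}

\medskip
\textbf{Step 3} (removing the linear term). For two admissible loop pairs $(x,y)$ and $(x',y')$, we have $\big|\|x-x'\|-\|y-y'\|\big|\le\|x-y\|+\|x'-y'\|\lesssim s$. So $K=O(s^p)$ on such pairs, and setting all $t_g$ to zero changes each such value by $O(s^pP^{-3})$. Let $\mathsf h_g$ be the value of $Q(\pi',\xi_g)$ when all shifts are zero. Then $|m\mathsf h_g|\lesssim mP^2s^p\le P^{-3}s^p$.

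The integral $\int c_\alpha\,d\xi_g$ depends only on $t_g$. If $\mathsf e_g$ is parallel to $e_a$, then (\ref{eq: lp}) shows that, for $|t_g|\le1/4$, it equals
\[
\frac{\alpha_as^p}2\big\{(\tfrac12-t_g)^p-(\tfrac12+t_g)^p\big\}+O(P^{-3}s^p).
\]
So $(1-\theta)\int c_\alpha\,d\xi_g+m\mathsf h_g$ takes both signs on an interval $|t_g|\le C'P^{-3}$, for a suitable constant $C'$. It is a Lipschitz function of $t_g$. By bisection, we find $t_g$ in this interval for which its absolute value is at most $ms^p/P$.

\medskip
\textbf{Step 4} (the value). With zero shifts, $Q(\xi_g,\xi_h)=s^pI(\Gamma_g,\Gamma_h)$. The shifts change the terms $m^2Q(\pi',\xi_g)$ and $m^2Q(\xi_g,\xi_h)$ in (\ref{eq: expansion}) by $O(m^2s^pP^{-1})$ in total. Hence Step 3 and Lemma \ref{lem: loops} give, uniformly in $\sigma$,
\[
Q(\pi_\sigma)=Q(\pi_0)-m^2s^pI_0\Big\{\sum_{\text{edges }\{g,h\}}(\sigma_g-\sigma_h)^2+O\Big(\frac{\log\sfn}{\sfn}\Big)\Big\}.
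\]
The sum is convex in $\sigma$, so it is maximized at a vertex of the cube. Its maximum is four times the size $\mathrm{MC}$ of the maximum cut. Therefore
\[
D_{p,1}(\mu,\nu)=Q(\pi_0)-4m^2s^pI_0\,\{\mathrm{MC}+o(1)\}.
\]
The numbers $Q(\pi_0)$ and $I_0$ are sums of polynomially many explicit terms, and $m^2s^pI_0\ge P^{-15p-10}$. Rounding the atoms and masses to $O(\log\sfn)$ digits, as permitted by Lemma \ref{lem: basic}(ii), completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: memoli}]
Suppose that the risk of an estimator at sample size $n$ is at most $\sfn^{-C}/3$, with $C$ as in Lemma \ref{lem: maxcut}. Running it on simulated samples from $\mu$ and $\nu$ then yields the size of the maximum cut with probability at least $2/3$.

(i) If the risk is $O(n^{-\beta})$, then we may take $n$ polynomial in $\sfn$. Since the maximum cut problem is NP-hard \cite{GJS76}, we conclude that $\mathsf{NP}\subset\mathsf{BPP}$.

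(ii) There is a universal constant $C''$ such that $3$-SAT with $V\ge2$ variables reduces in polynomial time to maximum cut with $\sfn\le V^{C''}$. If the risk is $O((\log n)^{-2CC''})$, then we may take $\log n=O(\sqrt V)$. This decides $3$-SAT in time $2^{O(\sqrt V)}$, contrary to ETH.

(iii) Keep $N=\lceil(\log n)^{1/3}\rceil$ observations from each sample. By Lemma \ref{lem: basic}(ii) and \cite[Theorem 1]{FG15}, the empirical cost has risk $O(N^{-1/(d_x\vee d_y)})$. By integrality of flows, every coupling of the two empirical measures is within $1/N$, in total variation, of a coupling whose $N^2$ entries are multiples of $N^{-3}$. There are at most $(N^2+1)^{N^2}=n^{o(1)}$ such couplings. Minimizing $Q$ over them, with the observations rounded to $O(\log N)$ digits, adds an error $O(1/N)$.
\end{proof}

\appendix
\section{Technical tools}

The following is the specialization to complete bipartite graphs of the almost-linear time algorithm for minimum cost flow. See \cite{CKLPGS22}, and \cite{BCK23} for a deterministic version.

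\begin{lemma}
\label{lem: flow}
An OT problem between two measures with at most $N$ atoms each, whose masses and costs are dyadic numbers with $b$ digits, can be solved exactly in time $N^{2+o(1)}b^{O(1)}$.
\end{lemma}

The integrality of flows used in the proof of Theorem \ref{thm: memoli}(iii) is the following classical consequence of total unimodularity. If a nonnegative matrix has integer row and column sums, then its entries can each be rounded up or down to an integer without changing these sums.

\end{document}
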